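\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}

\title[Rigidity of warped products without an index theorem]
{Scalar Curvature Rigidity of Warped Products\\ without an Index Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of B\"ar, Brendle, Hanke and Wang:
the scalar-mean curvature rigidity of spherical bands with strictly
log-concave warping function, and the scalar curvature rigidity of the round
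sphere minus two antipodal points. The proof is the same in all dimensions
$n\geq 3$ and invokes no index theorem. The required spinor comes from the
intermediate value theorem, applied to one eigenvalue of a Dirac operator
with a potential.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Llarull \cite{Ll}, the round metric on a sphere cannot be
enlarged without lowering its scalar curvature somewhere. Cecchini and Zeidler
\cite{CZ} found a counterpart for warped product bands of odd dimension. For
bands over round spheres, B\"ar, Brendle, Hanke and Wang \cite{BBHW} extended
it to all dimensions. Our purpose is to prove their results by simpler means.

We write $R_g$ for the scalar curvature of a metric $g$. On the boundary,
$\nu$ is the outward unit normal and $H_g=\dv_{\partial M}\nu$ is the mean
curvature. A positive smooth function $\rho$ on $[\theta_-,\theta_+]$
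determines the metric
\[
 g_0=\dd\theta\otimes\dd\theta+\rho^2(\theta)\,g_{S^{n-1}}
\]
on $S^{n-1}\times[\theta_-,\theta_+]$. In terms of $\psi=\rho'/\rho$, its
curvatures are
\begin{equation}\label{model}
 R_{g_0}=(n-1)\Big(\frac{n-2}{\rho^2}-n\psi^2-2\psi'\Big),\qquad
 H_{g_0}=\pm(n-1)\psi(\theta_\pm)\quad\text{at }\theta=\theta_\pm .
\end{equation}

\begin{theorem}[\cite{BBHW}]\label{band}
Assume that $n\geq3$ and $(\log\rho)''<0$. Let $(M,g)$ be a compact connected
Riemannian spin $n$-manifold with boundary, and let
$\Phi\colon(M,g)\to(S^{n-1}\times[\theta_-,\theta_+],g_0)$ be a smooth map
such that
\begin{itemize}
\item $\Phi$ takes boundary to boundary and has non-zero degree,
\item $\Phi$ is $1$-Lipschitz,
\item $R_g\geq R_{g_0}\circ\Phi$ on $M$ and $H_g\geq H_{g_0}\circ\Phi$ on
$\partial M$.
\end{itemize}
Then $\Phi$ is an isometry.
\end{theorem}

The second theorem answers a question of Gromov \cite{Gr}. It was proved
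independently by Wang and Xie \cite{WX}.

\begin{theorem}[\cite{BBHW,WX}]\label{punctures}
Let $(\Omega,g)$ be a connected non-compact Riemannian spin manifold of
dimension $n\geq3$, without boundary and not necessarily complete, with
$R_g\geq n(n-1)$. Then every smooth proper $1$-Lipschitz map
\[
 \Phi\colon(\Omega,g)\to
 \big(S^{n-1}\times(0,\pi),\,
 \dd\theta\otimes\dd\theta+\sin^2\theta\,g_{S^{n-1}}\big)
\]
of non-zero degree is an isometry.
\end{theorem}

The main difficulty is to produce a solution of a suitable Dirac equation. In
\cite{BBHW}, an index on $M$ is reduced to an index on the boundary, which is
computed by the Atiyah--Singer theorem. For even $n$, one first passes to the
product with a long circle and then has to remove the resulting error terms.
The circle is also used in \cite{WX}. The spectral flow formulas for
even-dimensional bands in \cite{GL,Shi} offer a way around the circle, but they
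too depend on the parity of $n$ and lead to an index formula on the boundary.
For closed manifolds, Lockman and Zeidler \cite{LZ} treat both parities together
by means of Clifford-linear family index theory.

Our argument takes place on a single bundle over $M$, with a fixed self-adjoint
boundary condition. We join two potentials for the Dirac operator by two paths.
Along the first path, a Gaussian test function and integration by parts show
that one eigenvalue changes sign. That eigenvalue must then vanish somewhere on
the second path, which is chosen so that any kernel element solves the desired
equation. The only topological input is Hopf's classification of maps to a
sphere by their degree. No index formula, characteristic class or auxiliary
circle appears, the parity of $n$ plays no role, and the proof of
Theorem~\ref{band} involves no limit of spinors.

Several ingredients are borrowed. The boundary condition and the estimate in
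Corollary~\ref{key} follow \cite{CZ,BBHW}. The connections $\nabla^t$ and their
curvature bound were used for Llarull's theorem by Li, Su and Wang \cite{LSW};
see also \cite{Ba,LZ}. Producing a kernel by an eigenvalue crossing goes back to
Vafa and Witten \cite{VW}, and the local model in Section~\ref{sec:crossing} is
Witten's \cite{Wi}. The link between mass terms, topology and eigenvalue
crossings is familiar in physics; compare \cite{GW,Fu}. In Section~\ref{sec:B}
we stretch the potential, in the spirit of \cite{HKKZ,BBHW,WX}. Our contribution
is the existence argument in Propositions~\ref{crossing} and~\ref{existence}.
No result of the papers mentioned so far is assumed.

\section{Proof of Theorem~\ref{band}}

Let $(M,g)$ be a compact connected Riemannian spin $n$-manifold. Let
$\Phi=(\varphi,\Theta)\colon M\to S^{n-1}\times[\theta_-,\theta_+]$ be a smooth
map of non-zero degree which takes boundary to boundary. The other hypotheses
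of Theorem~\ref{band} enter only in Section~\ref{sec:end}. We abbreviate
$R=R_g$ and $H=H_g$, and we define $\eta\colon\partial M\to\{\pm1\}$ by
$\eta=\pm1$ where $\Theta=\theta_\pm$.

\subsection{Deformation of the map}\label{sec:map}

Let $b_0,\dots,b_n$ be the standard basis of $\R^{n+1}$, and view $S^{n-1}$ as
the unit sphere of $b_n^\perp$. We call a smooth map
$F=\sum_iF^ib_i\colon M\to\R^{n+1}$ \emph{admissible} if it has no zeros and
$\eta F^n\geq0$ on $\partial M$. For example, $\varphi$ is admissible.

In this subsection we rescale $[\theta_-,\theta_+]$ to $[-1,1]$, so that $\Phi$
takes values in the cylinder $Z=\{z=y+qb_n: y\in S^{n-1},\ |q|\leq1\}$. For
$\sigma\in[0,1]$ and $z\in Z$, put
\[
 h_\sigma(z)=(1-\sigma q^2)\,z+\sigma q^2\,b_0 .
\]
The last coordinate of $h_\sigma(z)$ vanishes only if $q=0$, where
$h_\sigma(z)=z$, or if $\sigma q^2=1$, where $h_\sigma(z)=b_0$. Hence $h_\sigma$
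has no zeros. Moreover, $h=h_1/|h_1|\colon(Z,\partial Z)\to(S^n,b_0)$ takes the
value $-b_0$ only at $z=-b_0$, where its differential is the identity of
$b_0^\perp$. Thus $\deg h=\pm1$. We orient $S^n$ by the basis $b_1,\dots,b_n$ at
$-b_0$, and we orient $M$ so that $d=\deg(h\circ\Phi)$ is positive.

Let $B$ be a union of $d$ disjoint small geodesic balls in the interior of $M$.
On each ball choose positively oriented normal coordinates $x_1,\dots,x_n$, and
let $e_1,\dots,e_n$ be the frame obtained from the coordinate basis at the
center by radial parallel transport. Put $r=|x|$ and
$Y=r\nabla r=\sum_jx_je_j$. We take the balls so small that
\begin{equation}\label{small}
 |\dv Y-n|+\sum_{j=1}^n|\nabla x_j-e_j|\leq\frac14\qquad\text{on }B .
\end{equation}
Fix $\xi\in C_c^\infty(B,[0,1])$ with $\xi=1$ near the centers, and define
$G_\tau\colon M\to\R^{n+1}$ by
\[
 G_\tau=(1-\xi)\,b_0+\xi\Big(\tau b_0+\sum_{j=1}^nx_jb_j\Big),
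 \qquad -1\leq\tau\leq1 .
\]
These maps equal $b_0$ near $\partial M$ and can vanish only at the centers.
Note also that $G_1^0\equiv1$.

\begin{Lemma}\label{hopf}
There is a $C^1$-continuous path $F_\sigma$, $0\leq\sigma\leq1$, of admissible
maps with $F_0=\varphi$ and $F_1=G_{-1}$.
\end{Lemma}

\begin{proof}
The segment from $\varphi$ to $\Phi$, followed by the path $h_\sigma\circ\Phi$,
joins $\varphi$ to $h_1\circ\Phi$ through admissible maps. The map
$G_{-1}/|G_{-1}|$ takes the value $-b_0$ exactly at the $d$ centers, where its
differential sends $e_j$ to $b_j$. So it has degree $d$.

Hopf's theorem says that two maps $(M,\partial M)\to(S^n,b_0)$ of equal degree
are homotopic relative to $\partial M$, for any compact connected oriented
$n$-manifold $M$; see \cite[Section~8.1]{Sp}. Hence $h_1\circ\Phi$ is homotopic
to $G_{-1}$ through maps to $\R^{n+1}\setminus\{0\}$ which equal $b_0$ on
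$\partial M$. By uniform approximation, we may take this homotopy to be a
polygonal path of smooth maps.
\end{proof}

\subsection{The boundary value problem}

On $\Lambda^*\mathbb{C}^n$, let $\varepsilon_j$ be exterior multiplication by
the $j$-th basis vector, and let $N=\sum_j\varepsilon_j\varepsilon_j^*$ be the
degree operator. Put
\[
 c_j=\varepsilon_j-\varepsilon_j^*,\qquad
 \gamma_j=\varepsilon_j+\varepsilon_j^*\quad(1\leq j\leq n),\qquad
 \gamma_0=(-1)^N .
\]
These $2n+1$ operators anticommute pairwise. The $c_j$ are skew-adjoint with
square $-1$, and the $\gamma_i$ are self-adjoint with square $1$. If
$\mathbf 1$ denotes the unit of $\Lambda^*\mathbb{C}^n$, then
\begin{equation}\label{algebra}
 c_j\mathbf 1=\gamma_j\mathbf 1,\qquad
 n+\sum_{j=1}^nc_j\gamma_j=2N\geq1-\gamma_0 .
\end{equation}

Let $\mathrm{Spin}(n)$ act on $\Lambda^*\mathbb{C}^n$ through the $c_j$, and let
$W\to M$ be the bundle associated with a spin structure for the chosen
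orientation. It carries a Clifford multiplication $c$, the spin connection
$\nabla$, and the Dirac operator $D$. Since the $\gamma_i$ commute with
$\mathrm{Spin}(n)$, they define parallel endomorphisms of $W$, which anticommute
with $c$. For $v\in\R^{n+1}$ we set $\gamma(v)=\sum_iv^i\gamma_i$. We write
$\langle\cdot,\cdot\rangle$ for the real part of the Hermitian metric,
$(\cdot,\cdot)$ for its integral over $M$, and $\|\cdot\|$ for the $L^2$-norm.
Thus
\begin{equation}\label{polar}
 \langle\gamma(v)s,\gamma(w)s\rangle=\langle v,w\rangle\,|s|^2 .
\end{equation}

We always impose the boundary condition
\begin{equation}\label{bc}
 c(\nu)s=\eta\,\gamma_ns\qquad\text{on }\partial M .
\end{equation}
It has the form $\chi s=s$, where $\chi=\eta\gamma_nc(\nu)$ is a self-adjoint
involution which anticommutes with $c(\nu)$ and commutes with $c(X)$ for $X$
tangent to $\partial M$. Every condition of this form is elliptic and
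self-adjoint; see \cite[Section~7]{BB1} and \cite[Example~4.20]{BB2}. That is,
for each smooth self-adjoint endomorphism $V$ of $W$ (a \emph{potential}), the
operator $D+V$ is self-adjoint on the $H^1$-sections satisfying \eqref{bc}, its
resolvent is compact, and its eigensections are smooth up to the boundary.

For $t\in[0,\frac12]$, consider the connection
\[
 \nabla^t_X=\nabla_X+t\,\gamma(\varphi)\,\gamma(\dd\varphi(X)).
\]
The vectors $\varphi$, $\dd\varphi(X)$ and $b_n$ are mutually orthogonal.
Therefore $\nabla^t$ is metric, $c$ and $\gamma_n$ are $\nabla^t$-parallel, and
\begin{equation}\label{parallel}
 [\nabla^t_X,\gamma(\varphi)]=(1-2t)\,\gamma(\dd\varphi(X)).
\end{equation}
The Dirac operator $D^t$ of $\nabla^t$ differs from $D=D^0$ by a potential. Let
$\mu_1\geq\dots\geq\mu_n=0$ be the singular values of $\dd\varphi$, and put
$\Sigma=\sum_{j\neq k}\mu_j\mu_k$.

\begin{Lemma}\label{identities}
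Let $s$ be a smooth section satisfying \eqref{bc}, let
$F\colon M\to\R^{n+1}$ be smooth, and put $Q_F=\sum_ic(\nabla F^i)\gamma_i$.
Then
\begin{gather}
 \|D^ts\|^2\geq\|\nabla^ts\|^2
 +\int_M\Big(\frac R4-t(1-t)\Sigma\Big)|s|^2
 +\frac12\int_{\partial M}H|s|^2,\label{weitz}\\
 \big(Ds+\gamma(F)s,\gamma_0s\big)=\int_MF^0|s|^2,\label{sym0}\\
 \big(D^{1/2}s+\gamma(F)s,\gamma(\varphi)s\big)
 =\int_M\langle F,\varphi\rangle|s|^2.\label{sym1}
\end{gather}
If $t=0$, or if $F=F^nb_n$, then also
\begin{equation}\label{square}
 \|D^ts+\gamma(F)s\|^2=\|D^ts\|^2+\int_M|F|^2|s|^2+(Q_Fs,s)
 +\int_{\partial M}\eta F^n|s|^2 .
\end{equation}
\end{Lemma}

\begin{proof}
Inequality \eqref{weitz} comes from the Weitzenb\"ock formula; the computation
is given in Appendix~\ref{app:W}.

The self-adjoint involution $\gamma_0$ preserves \eqref{bc} and anticommutes
with $D$, so $(Ds,\gamma_0s)=0$. Likewise, $\gamma(\varphi)$ preserves
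\eqref{bc} and anticommutes with $D^{1/2}$ by \eqref{parallel}. Together with
\eqref{polar}, this gives \eqref{sym0} and \eqref{sym1}.

In both cases of \eqref{square} we have $D^t\gamma(F)+\gamma(F)D^t=Q_F$. Green's
formula therefore yields
\[
 2\big(D^ts,\gamma(F)s\big)
 =(Q_Fs,s)+\int_{\partial M}\langle c(\nu)s,\gamma(F)s\rangle .
\]
By \eqref{bc} and \eqref{polar}, the boundary integrand is $\eta F^n|s|^2$.
\end{proof}

\subsection{An eigenvalue that changes sign}\label{sec:crossing}

Since $\gamma_0$ anticommutes with $D$, the spectrum of $D$ is unbounded in both
directions. Hence the eigenvalues of $D+V$, repeated according to multiplicity,
can be listed as
\[
 \dots\leq\lambda_{-1}(V)\leq\lambda_0(V)\leq\lambda_1(V)\leq\cdots
\]
in such a way that each $\lambda_k$ is continuous on the space of all potentials
with the supremum norm. This standard fact is proved in Appendix~\ref{app:E}.

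\begin{Proposition}\label{crossing}
For every sufficiently large $m$ there is an integer $k$ such that
\[
 \lambda_k\big(m\gamma(G_{-1})\big)<0<\lambda_k\big(m\gamma(G_1)\big).
\]
\end{Proposition}

\begin{proof}
Put $A_\tau=D+m\gamma(G_\tau)$ and $L=m^{1/4}$. The letter $C$ stands for
positive constants independent of $m$ and $\tau$. Choose
$\zeta\in C_c^\infty(B,[0,1])$ with $\zeta=1$ near the centers and $\xi=1$ near
$\operatorname{supp}\zeta$. We trivialize $W$ over $B$ by lifting the frame
$e_1,\dots,e_n$, so that $c(e_j)=c_j$.

\smallskip
\emph{Step 1: $A_0$ has an eigenvalue in $(-L,L)$.}
Let $u=e^{-mr^2/2}\zeta\,\mathbf 1$. On $\operatorname{supp}\zeta$ we have
$\gamma(G_0)\mathbf 1=c(Y)\mathbf 1$ by \eqref{algebra}. Hence
$A_0u=e^{-mr^2/2}D(\zeta\mathbf 1)$, and
\[
 \|A_0u\|^2\leq C\int_Be^{-mr^2}\leq C\|u\|^2 .
\]
The last inequality holds because $\zeta=1$ for small $r$ and $e^{-mr^2}$
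decreases in $r$. So $A_0$ has an eigenvalue in $[-C,C]$.

\smallskip
\emph{Step 2: If $A_\tau s=\lambda s$ with $\|s\|=1$ and $|\lambda|\leq L$, then}
\begin{equation}\label{claim}
 \big|\lambda\,(\gamma_0s,s)-m\tau\big|\leq C
 \qquad\text{and}\qquad
 \tfrac12\leq(\gamma_0s,s)\leq1 .
\end{equation}
By \eqref{square}, we have $L^2\geq m^2\int_M|G_\tau|^2|s|^2-Cm$. Since
$|G_\tau|\geq1/C$ on $\{\zeta<1\}$, it follows that
\begin{equation}\label{conc}
 \int_{\{\zeta<1\}}|s|^2\leq\frac Cm .
\end{equation}
By \eqref{sym0}, $\lambda(\gamma_0s,s)=m\int_MG_\tau^0|s|^2$. As
$G_\tau^0=\tau$ on $\{\zeta=1\}$, the first assertion follows from \eqref{conc}.

For the second, put $u=\zeta s$, so that $\|A_\tau u\|\leq L+C$. The divergence
theorem gives
\[
 m\int_M(\dv Y)|u|^2=-2m(\nabla_Yu,u)\leq\|\nabla u\|^2+m^2\|ru\|^2 .
\]
On $\operatorname{supp}\zeta$ we have $|G_\tau|\geq r$, and
$\dv Y+Q_{G_\tau}\geq\frac34-\gamma_0$ by \eqref{small} and \eqref{algebra}.
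Applying \eqref{square} and \eqref{weitz} with $t=0$, we obtain
\begin{align*}
 \|A_\tau u\|^2
 &\geq\|\nabla u\|^2+m^2\|ru\|^2+m(Q_{G_\tau}u,u)-C\\
 &\geq m\big(\tfrac34\|u\|^2-(\gamma_0u,u)\big)-C\\
 &\geq m\big(\tfrac34-(\gamma_0s,s)\big)-C,
\end{align*}
where the last line uses \eqref{conc}. The left-hand side is at most $C\sqrt m$,
so $(\gamma_0s,s)\geq\frac12$ for large $m$. The upper bound is clear.

\smallskip
\emph{Step 3: Conclusion.}
By Step~1 we can choose $k$ so that the continuous function
$f(\tau)=\lambda_k(m\gamma(G_\tau))$ satisfies $|f(0)|<L$. For $\tau\geq0$ and
large $m$, the value $f(\tau)=-L$ is impossible, because \eqref{claim} would
give $L/2\leq C$. Hence $f(1)>-L$. Similarly, $|f(1)|\leq L$ would give
$m\leq L+C$. Therefore $f(1)>L$. The same argument with the signs reversed
shows that $f(-1)<-L$.
\end{proof}

\subsection{Construction of the spinor}

\begin{Proposition}\label{existence}
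For each smooth function $\Psi\colon M\to\R$, there are $t\in[0,\frac12]$ and a
non-zero smooth section $s$ of $W$ satisfying \eqref{bc} and
$D^ts=\frac n2\Psi\gamma_ns$.
\end{Proposition}

\begin{proof}
Put $V_t=D^t-D-\frac n2\Psi\gamma_n$. For large $m$, we join $m\gamma(G_1)$ to
$m\gamma(G_{-1})$ by the following four consecutive paths of potentials:
\[
\begin{array}{cll}
 \text{(i)} & (1-\sigma)\,m\gamma(G_1)+\sigma V_0,\quad & 0\leq\sigma<1,\\[3pt]
 \text{(ii)} & V_t, & 0\leq t\leq\frac12,\\[3pt]
 \text{(iii)} & V_{1/2}+\sigma m\gamma(\varphi), & 0<\sigma\leq1,\\[3pt]
 \text{(iv)} & (1-\sigma)V_{1/2}+m\gamma(F_\sigma), & 0\leq\sigma\leq1 .
\end{array}
\]
Here $F_\sigma$ is the path from Lemma~\ref{hopf}. By Proposition~\ref{crossing}
and the intermediate value theorem, $(D+V)s=0$ for one of these potentials $V$
and some $s\neq0$.

In case (i), formula \eqref{sym0} would give $(1-\sigma)m\|s\|^2=0$. In case
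(iii), formula \eqref{sym1} would give $\sigma m\|s\|^2=0$. In case (iv), the
maps $F_\sigma$ form a compact family of admissible maps, so \eqref{square}
would give
\[
 \big(m^2/C-Cm\big)\|s\|^2\leq\|Ds+m\gamma(F_\sigma)s\|^2
 \leq\|V_{1/2}s\|^2\leq C\|s\|^2
\]
with $C$ independent of $m$ and $\sigma$. This is false for large $m$. Only
case (ii) remains.
\end{proof}

Given $\Psi$ and $t$, we define a connection $P^{t,\Psi}$ on $W$ and a
continuous function $\E_\Psi$ by
\[
 P^{t,\Psi}_X=\nabla^t_X+\tfrac12\Psi\,c(X)\gamma_n,\qquad
 \E_\Psi=R-\Sigma+n(n-1)\Psi^2-2(n-1)|\nabla\Psi| .
\]

\begin{Corollary}\label{key}
If $H\geq(n-1)\eta\Psi$ on $\partial M$, then there are $t\in[0,\frac12]$ and a
non-zero smooth section $s$ of $W$ with
\[
 \int_M\Big(|P^{t,\Psi}s|^2+\frac14\,\E_\Psi|s|^2\Big)\leq0 .
\]
\end{Corollary}

\begin{proof}
Take $t$ and $s$ from Proposition~\ref{existence}. Then
$P^{t,\Psi}_Xs=\nabla^t_Xs+\frac1nc(X)D^ts$, and hence
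$|P^{t,\Psi}s|^2=|\nabla^ts|^2-\frac1n|D^ts|^2$. Since $t(1-t)\leq\frac14$,
inequality \eqref{weitz} gives
\[
 \frac{n-1}n\|D^ts\|^2\geq\|P^{t,\Psi}s\|^2+\frac14\int_M(R-\Sigma)|s|^2
 +\frac12\int_{\partial M}H|s|^2 .
\]
On the other hand, \eqref{square} with $F=-\frac n2\Psi b_n$ gives
\[
 0\geq\|D^ts\|^2+\int_M\Big(\frac{n^2}4\Psi^2-\frac n2|\nabla\Psi|\Big)|s|^2
 -\frac n2\int_{\partial M}\eta\Psi|s|^2 .
\]
Multiply the second inequality by $\frac{n-1}n$ and insert the first. The
resulting boundary term $\frac12\int_{\partial M}(H-(n-1)\eta\Psi)|s|^2$ is
non-negative and can be dropped.
\end{proof}

\subsection{End of the proof}\label{sec:end}

Now assume all the hypotheses of Theorem~\ref{band}, and let
$\Psi=\psi\circ\Theta$. The Lipschitz condition reads
\[
 \Phi^*g_0=\dd\Theta\otimes\dd\Theta+\rho^2(\Theta)\,\varphi^*g_{S^{n-1}}\leq g .
\]
In particular, $|\nabla\Theta|\leq1$ and $\mu_j\leq1/\rho(\Theta)$. Using
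\eqref{model} and $\psi'<0$, we find that $H\geq(n-1)\eta\Psi$ and
\begin{equation}\label{defect}
 \E_\Psi\geq
 \sum_{\substack{1\leq j,k\leq n-1\\ j\neq k}}
 \Big(\frac1{\rho^2(\Theta)}-\mu_j\mu_k\Big)
 +2(n-1)\,|\psi'(\Theta)|\,\big(1-|\nabla\Theta|\big)\geq0 .
\end{equation}
So the section in Corollary~\ref{key} satisfies $P^{t,\Psi}s=0$ and
$\E_\Psi|s|^2=0$. A non-zero parallel section on a connected manifold has no
zeros. Hence $\E_\Psi\equiv0$.

Since $n\geq3$, it now follows from \eqref{defect} that
$\mu_1=\dots=\mu_{n-1}=1/\rho(\Theta)$ and $|\nabla\Theta|=1$. Thus the
positive semidefinite form $g-\Phi^*g_0$ has trace zero, which means that
$g=\Phi^*g_0$. As $\dd\Theta$ has no zeros, $\Phi$ maps interior points to
interior points. It is therefore a proper local diffeomorphism of manifolds
with boundary, hence a covering. The target is simply connected and $M$ is
connected, so $\Phi$ is an isometry. \qed

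\section{Proof of Theorem~\ref{punctures}}\label{sec:B}

Write $\Phi=(\varphi,\Theta)$ and $\vartheta=\Theta-\frac\pi2$. For
$\kappa\geq1$, define
\[
 \Psi_\kappa=-\tan(\kappa\vartheta),\qquad \E_\kappa=\E_{\Psi_\kappa}
 \qquad\text{on }\{\kappa|\vartheta|<\tfrac\pi2\}.
\]
Since $\Psi_1=\cot\Theta$, the function $\E_1$ satisfies \eqref{defect} with
$\rho=\sin$. It suffices to prove that $\E_1\equiv0$, for then the last
paragraph of Section~\ref{sec:end} applies to the proper map $\Phi$.

\begin{Lemma}\label{ends}
If $\kappa>1$, then $\E_\kappa>0$ at all points where
$\kappa|\vartheta|<\frac\pi2$ and $\vartheta\tan\vartheta>2$.
\end{Lemma}

\begin{proof}
Put $w=\cos(\kappa\vartheta)/\cos\vartheta\in(0,1]$. The cosine is concave on
$[-\frac\pi2,\frac\pi2]$, so
\[
 1-w^2\geq1-w\geq(\kappa-1)\,\vartheta\tan\vartheta>2(\kappa-1).
\]
From $R\geq n(n-1)$, $|\nabla\vartheta|\leq1$ and
$\Sigma\leq(n-1)(n-2)/\cos^2\vartheta$, we obtain
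\[
 \frac{\E_\kappa}{n-1}
 \geq\frac{n-2\kappa}{\cos^2(\kappa\vartheta)}-\frac{n-2}{\cos^2\vartheta}
 =\frac{(n-2)(1-w^2)-2(\kappa-1)}{\cos^2(\kappa\vartheta)}>0 .\qedhere
\]
\end{proof}

The set $\{\vartheta\tan\vartheta\leq2\}$ is compact because $\Phi$ is proper.
Let $K\subset\Omega$ be any compact connected smooth domain containing it. Such
domains exhaust $\Omega$, so we need only show that $\E_1=0$ on $K$.

By Sard's theorem, there are numbers $a_\ell\uparrow\frac\pi2$ such that
$\pm a_\ell$ are regular values of $\vartheta$ and $|\vartheta|<a_\ell$ on $K$.
Let $M_\ell$ be the component of $\{|\vartheta|\leq a_\ell\}$ containing $K$.
It is a compact manifold with boundary and contains a neighborhood of
$\{\vartheta=0\}$. Hence
$\Phi\colon M_\ell\to S^{n-1}\times[\frac\pi2-a_\ell,\frac\pi2+a_\ell]$ has the
same non-zero degree as $\Phi$. In particular, we may use one orientation and
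one bundle $W\to\Omega$ for all $\ell$.

Choose $\kappa_\ell\in(1,\frac{\pi}{2a_\ell})$ so close to the right endpoint
that
\[
 H\geq-(n-1)\tan(\kappa_\ell a_\ell)=(n-1)\eta\Psi_{\kappa_\ell}
 \qquad\text{on }\partial M_\ell .
\]
Corollary~\ref{key}, applied to $M_\ell$ and $\Psi_{\kappa_\ell}$, provides a
number $t_\ell$ and a non-zero section $s_\ell$. By Lemma~\ref{ends},
$\E_{\kappa_\ell}>0$ on $M_\ell\setminus K$. Consequently $s_\ell$ does not
vanish identically on $K$, and after scaling we have
\[
 \int_K|s_\ell|^2=1,\qquad
 \int_K\Big(|P^{t_\ell,\Psi_{\kappa_\ell}}s_\ell|^2
 +\frac14\,\E_{\kappa_\ell}|s_\ell|^2\Big)\leq0 .
\]

Pass to a subsequence with $t_\ell\to t$, and put $P=P^{t,\Psi_1}$. Since
$\kappa_\ell\to1$, the functions $\E_{\kappa_\ell}-\E_1$ and the zeroth-order
operators $P^{t_\ell,\Psi_{\kappa_\ell}}-P$ tend to zero uniformly on $K$. As
$\E_1\geq0$, it follows that
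\[
 \int_K|Ps_\ell|^2\to0,\qquad\int_K\E_1|s_\ell|^2\to0 .
\]
In particular, $s_\ell$ is bounded in $H^1(K)$. By Rellich's theorem, a
subsequence converges in $L^2(K)$ to a section $s\neq0$ with $\E_1|s|^2=0$ and
$Ps=0$ in the weak sense. The last equation expresses all first derivatives of
$s$ linearly in terms of $s$, with smooth coefficients. So $s$ is smooth and
$P$-parallel in the interior of $K$, and has no zeros there. Hence $\E_1=0$
on~$K$. \qed

\appendix

\section{The Weitzenb\"ock formula with boundary}\label{app:W}

We prove \eqref{weitz}. Put $\alpha(X)=\gamma(\dd\varphi(X))$ and
$\omega(X)=\gamma(\varphi)\alpha(X)$, so that $\nabla^t=\nabla+t\omega$. We have
\[
 \dd^\nabla\omega(X,X')=[\alpha(X),\alpha(X')]=-[\omega(X),\omega(X')].
\]
Thus the curvature $\mathcal R^t$ of $\nabla^t$ is given by
$\mathcal R^t(X,X')=\mathcal R^0(X,X')+t(1-t)[\alpha(X),\alpha(X')]$. In an
orthonormal frame, the Weitzenb\"ock formula reads
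\[
 (D^t)^2=(\nabla^t)^*\nabla^t
 +\frac12\sum_{j\neq k}c(e_j)c(e_k)\,\mathcal R^t(e_j,e_k),
\]
and the spin curvature $\mathcal R^0$ contributes $R/4$ to the last term
\cite[Chapter~II, Theorems~8.2 and~8.8]{LM}. What remains is
$t(1-t)\sum_{j\neq k}c(e_j)c(e_k)\alpha(e_j)\alpha(e_k)$. Choosing the frame at
a point so that $|\dd\varphi(e_j)|=\mu_j$, we see that its norm is at most
$t(1-t)\Sigma$. Integration by parts now gives
\[
 \|D^ts\|^2\geq\|\nabla^ts\|^2+\int_M\Big(\frac R4-t(1-t)\Sigma\Big)|s|^2
 -\int_{\partial M}\langle c(\nu)T,s\rangle ,
\]
where $T=\sum_{j<n}c(e_j)\nabla^t_{e_j}s$ for an orthonormal frame
$e_1,\dots,e_{n-1}$ of $\partial M$.

Differentiate \eqref{bc} along $e_j$, multiply by $c(e_j)$, and sum over $j<n$.
Since $\sum_{j<n}c(e_j)c(\nabla_{e_j}\nu)=-H$, the result is
$Hs+c(\nu)T=\eta\gamma_nT$. Pairing with $s$ and using \eqref{bc} again, we get
\[
 H|s|^2+\langle c(\nu)T,s\rangle=\langle T,c(\nu)s\rangle
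 =-\langle c(\nu)T,s\rangle .
\]
Hence $-\langle c(\nu)T,s\rangle=\frac12H|s|^2$, and \eqref{weitz} follows.

\section{Continuous labeling of eigenvalues}\label{app:E}

\begin{Lemma}[cf.\ \cite{No}]
Let $D$ be a self-adjoint operator with compact resolvent which is unbounded
above and below. Let $\mathcal V$ be a real vector space of bounded self-adjoint
operators, with the operator norm. Then there are continuous functions
$\lambda_k\colon\mathcal V\to\R$, $k\in\Z$, which list the eigenvalues of $D+V$
in non-decreasing order and with multiplicity.
\end{Lemma}

\begin{proof}
The open sets $U_a=\{V: a\notin\operatorname{spec}(D+V)\}$, $a\in\R$, cover
$\mathcal V$. On $U_a$, let $(\lambda^a_k)_{k\in\Z}$ be the ordered list
normalized by $\lambda^a_0<a<\lambda^a_1$. The compact self-adjoint operator
$(D+V-a)^{-1}$ depends continuously on $V\in U_a$, so each $\lambda^a_k$ is
continuous by the min-max principle. On $U_a\cap U_b$ we have
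$\lambda^b_k=\lambda^a_{k+l}$, where the integer $l$ is determined by
$\lambda^a_l<b<\lambda^a_{l+1}$ and is therefore locally constant. Thus the
ordered lists form a covering space of $\mathcal V$ with fiber $\Z$. Since
$\mathcal V$ is simply connected, this covering has a global section.
\end{proof}

\end{document}
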